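\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\rmH}{\mathrm{H}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title[Prescribed homological torsion]{Prescribed homological torsion \\ in graph manifolds and in regular covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a finite abelian group.
We prove that every non-geometric graph manifold has a finite cover whose first homology group has $A$ as a direct summand.
This answers a question of Friedl and Herrmann. It also completes the determination of the irreducible 3-manifolds, with empty or toroidal boundary, whose virtual homological torsion can be prescribed.
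We then show that $A$ embeds in the first homology group of a cofinal family of \emph{regular} covers. This holds for non-geometric graph manifolds, for finite-volume hyperbolic 3-manifolds, and for closed 3-manifolds of positive simplicial volume.
For closed arithmetic hyperbolic $d$-manifolds of simplest type, the same holds in all degrees from $1$ to $d-2$ at once.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $M$ be a manifold. All manifolds in this paper are compact, connected and oriented, all covers are finite and connected, and homology has integer coefficients.
We say that $M$ has {\sl prescribable virtual torsion} if every finite abelian group is a direct summand of $\rmH_1(M')$ for some cover $M'$ of $M$.
An irreducible 3-manifold with empty or toroidal boundary is a {\sl graph manifold} if all its JSJ pieces are Seifert fibred. A graph manifold is {\sl non-geometric} if it is neither Seifert fibred nor a Sol manifold.

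H.~Sun proved that closed hyperbolic 3-manifolds have prescribable virtual torsion (see \cite[Thm.~1.5]{sun:torsion}).
S.~Friedl and G.~Herrmann then found arbitrarily large torsion in the covers of every prime 3-manifold, with empty or toroidal boundary, which is not a graph manifold (see \cite{fh}). For the irreducible ones, M.~Chu and D.~Groves showed that the torsion can be prescribed (see \cite[Thm.~1.1]{cg}).
All three results need a hyperbolic piece.
For the remaining manifolds, Friedl and Herrmann asked whether every graph manifold with non-trivial JSJ decomposition has at least arbitrarily large torsion in its covers (see \cite[Question~1.5]{fh}).

Our first result answers this question, in the strong form of Sun's theorem.

\begin{thm}\label{thm:graph}
Let $M$ be a non-geometric graph manifold, and let $A$ be a finite abelian group.
Then $A$ is a direct summand of $\rmH_1(M')$ for some cover $M'$ of $M$.
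\end{thm}

Sol manifolds are the only other graph manifolds with non-trivial JSJ decomposition. For them the question is elementary: if $\phi$ is an Anosov matrix, then $|\det(\phi^j-1)|$ tends to infinity with $j$.
Together with \cite{cg}, Theorem~\ref{thm:graph} gives a complete classification.

\begin{cor}\label{cor:class}
An irreducible 3-manifold with empty or toroidal boundary has prescribable virtual torsion if, and only if, it is neither Seifert fibred nor a Sol manifold.
\end{cor}

The covers in \cite{sun:torsion,cg} come from virtual retractions, and they need not be regular. The same is true in the analogous theorem of D.~Ascari and J.~Fruchter for graphs of free groups (see \cite{af}).
However, the conjectures on torsion growth which motivate the subject concern cofinal towers of regular covers, and torsion may disappear when one passes to the normal core.
Large torsion in abelian covers is available from Y.~Liu's theorem on homological eigenvalues (see \cite{liu}), but that theorem does not allow one to choose a subgroup of the torsion in advance.
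Our second result does this in regular covers.

\begin{thm}\label{thm:regular}
Let $M$ be one of the following:
\begin{itemize}
\item[(a)] a non-geometric graph manifold;
\item[(b)] a closed 3-manifold of positive simplicial volume, e.g., a closed hyperbolic 3-manifold;
\item[(c)] the compact core of a cusped hyperbolic 3-manifold of finite volume;
\item[(d)] a closed arithmetic hyperbolic manifold of simplest type, of dimension at least $4$.
\end{itemize}
Let $A$ be a finite abelian group, and let $M_0$ be a cover of $M$.
Then there is a cover $M'$ of $M_0$, regular over $M$, such that $A$ embeds in $\rmH_k(M')$ for every $k$ with $1\leq k\leq\dim M-2$.
\end{thm}

The range of degrees is optimal, since $\rmH_k(M')$ is torsion-free for all other $k$.
Moreover, one cannot replace ``embeds in'' with ``is a direct summand of'' throughout Theorem~\ref{thm:regular}, as the second statement below shows.

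\begin{prop}\label{prop:intro}
\begin{itemize}
\item[(i)] Let $M$ be a non-geometric graph manifold, and let $h$ be a real function with $h(t)/t\to0$ as $t\to\infty$. Then $M$ has a cofinal tower of regular covers $M_j$, of degrees $t_j$, such that $\log|\Tor\rmH_1(M_j)|\geq h(t_j)$ for all $j$.
\item[(ii)] There is a non-geometric graph manifold such that $(\Z/2)^2\oplus(\Z/4)^2$ is not a direct summand of the first homology group of any of its regular covers.
\end{itemize}
\end{prop}

By a theorem of T.~L\^e, torsion grows subexponentially along every cofinal tower of regular covers of a graph manifold (see \cite{le}). Statement (i) says that there is no better general bound.

The method has a parallel in Galois theory.
In \cite{cq}, C.~Quadrelli shows that certain amalgams $G$ of two Demushkin groups are not 1-cyclotomic, and so are not absolute Galois groups.
In the case of the trivial orientation he descends in two steps, $G\supseteq U\supseteq H$, chosen so that the surface relations force the difference of two conjugates of the amalgamated element to be a non-trivial torsion element of $H^{\mathrm{ab}}$.
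Like him, we look for homological torsion in finite-index subgroups of amalgams, in our case of groups of the form $\pi_1(\Sigma)\times\Z$, with $\Sigma$ a surface.
The new point behind Theorem~\ref{thm:regular} is that such a difference can be given order $m$ in a cover whose monodromy group has order \emph{prime to $m$} (see Proposition~\ref{prop:twist}). Torsion of this kind survives in normal cores, and Sun's virtual domination theorems carry it to hyperbolic manifolds.

Finally, Corollary~\ref{cor:class} gives a statement of the same kind as those in \cite{cq}. The definitions are recalled in \S~\ref{ssec:cyc}.

\begin{cor}\label{cor:galois}
Let $M$ be an irreducible 3-manifold with empty or toroidal boundary, which is neither Seifert fibred nor a Sol manifold. For every prime $p$, the profinite completion of $\pi_1(M)$ has no 1-cyclotomic $p$-orientation. In particular, it is not the absolute Galois group of a field.
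\end{cor}


\section{Graph manifolds and their homology}

\subsection{Notation and preliminaries}

For a finitely generated abelian group $X$ and a prime power $q>1$, let $\mu_q(X)$ be the number of summands $\Z/q$ in the primary decomposition of $X$.
A finite abelian group $A$ is a direct summand of $X$ if, and only if, $\mu_q(A)\leq\mu_q(X)$ for all $q$.

\begin{fact}\label{fact:mu}
If $X'$ is the quotient of $X$ by a subgroup generated by $s$ elements, then $|\mu_q(X)-\mu_q(X')|\leq s$.
\end{fact}

\begin{proof}
For $q=p^k$ one has
\[
\mu_q(X)=\dim(p^{k-1}X/p^kX)-\dim(p^kX/p^{k+1}X).
\]
Each map $p^jX\to p^jX'$ is onto, with kernel generated by $s$ elements. Hence each of the two dimensions drops by an amount between $0$ and $s$.
\end{proof}

The next fact is a standard consequence of Poincar\'e--Lefschetz duality. It applies in particular to covers.

\begin{fact}\label{fact:transfer}
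Let $\varphi\colon(X,\partial X)\to(Z,\partial Z)$ be a map of degree $D$ between manifolds of the same dimension. Then there are homomorphisms $\varphi^!\colon\rmH_k(Z)\to\rmH_k(X)$ such that $\varphi_*\circ\varphi^!$ is multiplication by $D$.
\end{fact}

\begin{fact}\label{fact:core}
Let $G\supseteq K\supseteq L$ be groups, with $K$ normal in $G$ and $[G:L]$ finite. Suppose that $K$ acts on $K/L$ through a group of order prime to $m$. Then the normal core of $L$ in $G$ has index prime to $m$ in $K$, and thus also in $L$.
\end{fact}

\begin{proof}
Let $L_0$ be the kernel of the action. The core is the intersection of the finitely many $G$-conjugates $L_0^g$, and the quotient of $K$ by it embeds in the product of the groups $K/L_0^g\simeq K/L_0$.
\end{proof}

\subsection{Graph manifolds of product type}

We say that a graph manifold $N$ is {\sl of product type} if it is a union of {\sl pieces}
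\[
N_v=\Sigma_v\times S^1,\qquad v\in V,
\]
glued along {\sl gluing tori} $T_e$, $e\in E$, where $E\neq\varnothing$ and:
\begin{itemize}
\item[(a)] each $\Sigma_v$ is an oriented surface of positive genus with non-empty boundary;
\item[(b)] each $T_e$ joins two distinct pieces $N_u,N_v$, and the classes $f_u,f_v$ of their fibres are independent in $\rmH_1(T_e)$.
\end{itemize}
The tori $T_e$ are the JSJ tori of $N$, and $(V,E)$ is the {\sl dual graph}.
Since $f_u$ is primitive, the group $\rmH_1(T_e)/\langle f_u,f_v\rangle$ is cyclic. We call its order $b_e$ the {\sl index} of $T_e$.
A cover of a graph manifold of product type is again of product type, because an oriented circle bundle over a surface with boundary is trivial.

\begin{fact}\label{fact:product}
Every non-geometric graph manifold has a cover of product type.
\end{fact}

\begin{proof}
A closed non-geometric graph manifold has a cover whose JSJ pieces are products of a circle and an orientable surface of genus at least $2$ (cf. \cite[Lemma~2.1]{kl}; see also \cite{lw}).
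If there is boundary, first attach to each boundary torus the product of a one-holed torus and a circle, without matching the fibres. Then apply the closed case, and take a component of the preimage of the original manifold.
Finally, pass to the cover given by the kernel of the mod~$2$ intersection number with the union of the JSJ tori. In this cover no piece is glued to itself.
\end{proof}

\subsection{The first homology group}

Let $N$ be of product type.
Let $P$ be the abelian group generated by the symbols $f_v$, $v\in V$, and by the groups $\rmH_1(T)$, where $T$ runs through the gluing tori and the boundary tori of $N$. The relations of $P$ identify $f_v$ with the class of the fibre of $N_v$ in $\rmH_1(T)$, whenever $T\subseteq N_v$.
Let $r_v\in P$ be the sum of the oriented boundary circles of $\Sigma_v\times\{1\}$.

The group $\rmH_1(\Sigma_v)$ is generated by a standard system of handle curves and by the boundary circles, and the only relation says that the boundary circles sum to zero.
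Hence the Mayer--Vietoris sequence gives
\begin{equation}\label{eq:H1}
\rmH_1(N)\simeq F\oplus P/\langle\, r_v\mid v\in V\,\rangle.
\end{equation}
Here $F$ is free abelian, with a basis consisting of the handle curves of all the surfaces $\Sigma_v$ and of lifts of a basis of the first homology group of the dual graph.

\begin{lem}\label{lem:count}
For every prime power $q$ one has
\[
\mu_q(\rmH_1(N))\geq\sum_{e\in E}\mu_q(\Z/b_e)-2|V|.
\]
\end{lem}

\begin{proof}
The group $Y=F\oplus P/\langle f_v\mid v\in V\rangle$ is the direct sum of a free abelian group and of the groups $\Z/b_e$.
The quotient of $Y$ by the $|V|$ elements $r_v$ is also the quotient of $\rmH_1(N)$ by the $|V|$ elements $f_v$.
Now apply Fact~\ref{fact:mu} twice.
\end{proof}

Write $\Z^V\subseteq\Q^V$ for the free abelian group and the rational vector space with basis $\{f_v\mid v\in V\}$.
There is a homomorphism
\begin{equation}\label{eq:iota}
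\iota\colon P\longrightarrow\Q^V
\end{equation}
which fixes every $f_v$ and kills those boundary circles of the surfaces $\Sigma_v\times\{1\}$ which lie on $\partial N$. On a gluing torus $T_e$ between $N_u$ and $N_v$, it is the inclusion
\[
\rmH_1(T_e)\subseteq\rmH_1(T_e)\otimes\Q=\Q f_u\oplus\Q f_v.
\]
The group $\iota(P)$ contains $\Z^V$ with finite index.


\section{Proof of Theorem~\ref{thm:graph} and of Theorem~\ref{thm:regular} case (a)}

By Lemma~\ref{lem:count}, we need covers with few pieces and many gluing tori of a given index.
Let $N$ be of product type, and set $G=\pi_1(N)$.
Fix a subgroup $\Lambda\subseteq\Z^V$ of finite index, and let $B=\iota(P)/\Lambda$, a finite abelian group.
Let $m$ be any positive multiple of $|B|$.

\subsection{The subgroup $U$}

Choose one handle curve $a_v$ in each $\Sigma_v$.
Using \eqref{eq:H1}, define $\phi_G\colon G\to\Z/m$ by sending every $a_v$ to $1$, and sending $P$ and the other basis elements of $F$ to $0$.
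Put $U=\Ker(\phi_G)$, and let $N_U$ be the corresponding cover.

The preimage of $N_v$ in $N_U$ is a single piece $\Sigma'_v\times S^1$, where $\Sigma'_v$ is an $m$-fold cover of $\Sigma_v$. Every gluing torus and every boundary torus has $m$ preimages, each mapped homeomorphically.
Let $P_U$ and $r'_v$ be the group and the elements which appear in \eqref{eq:H1} for $N_U$.
The covering map induces a homomorphism $P_U\to P$ such that
\begin{equation}\label{eq:multiply}
f_v\longmapsto f_v\qquad\text{and}\qquad r'_v\longmapsto m\cdot r_v.
\end{equation}

\subsection{The subgroup $H$}

By \eqref{eq:multiply}, the composite $P_U\to P\to\iota(P)\to B$ kills every $r'_v$.
Hence it extends, by \eqref{eq:H1}, to a homomorphism $\phi_U\colon U\to B$.
Put $H=\Ker(\phi_U)$, and let $N_H$ be the corresponding cover of $N$.

\begin{lem}\label{lem:H}
The cover $N_H$ has the following properties.
\begin{itemize}
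\item[(i)] It has at most $|V|\cdot|B|$ pieces.
\item[(ii)] Every gluing torus of $N$ has at least $m$ preimages, and every piece of $N_H$ contains at least $m$ gluing tori.
\item[(iii)] If $T_e$ joins $N_u$ and $N_v$, then every preimage of $T_e$ is the cover of $T_e$ given by the subgroup $\Lambda\cap(\Z f_u\oplus\Z f_v)$.
\end{itemize}
\end{lem}

\begin{proof}
The manifold $N_U$ has $|V|$ pieces, and $[U:H]\leq|B|$, which gives (i).
Statement (ii) holds for $N_U$, and thus for every cover of $N_U$.
On each preimage of $T_e$ in $N_U$, the kernel of $\phi_U$ is $\rmH_1(T_e)\cap\Lambda$. This is the subgroup in (iii), as $\Lambda\subseteq\Z^V$.
\end{proof}

We will apply Lemma~\ref{lem:H} with torus covers of one particular shape. For $n\geq1$, and for $T_e$ joining $N_u$ and $N_v$, set
\[
L_e(n)=\{\,\alpha f_u+\beta f_v\mid \alpha,\beta\in\Z,\ \alpha+\beta\equiv0\bmod n\,\}\subseteq \rmH_1(T_e).
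\]
If a preimage of $T_e$ corresponds to $L_e(n)$, then the fibres on its two sides are $nf_u$ and $nf_v$. They span a subgroup of index $n^2/n=n$ in $L_e(n)$. So \emph{such a preimage is a gluing torus of index $n$}.

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
Write $A\simeq\Z/q_1\oplus\cdots\oplus\Z/q_s$, where the $q_i$ are prime powers.
By Fact~\ref{fact:product}, $M$ has a cover $N$ of product type.

We may assume that the dual graph of $N$ has $s$ pairwise disjoint edges.
To see this, let $\{\epsilon_v\}$ be the standard basis of $(\Z/s)^V$. Consider the cover given by the homomorphism $\rmH_1(N)\to(\Z/s)^V$ which sends $a_v$ to $\epsilon_v$, and which kills $P$ and the other basis elements of $F$.
Let $T_e$ join $N_u$ and $N_v$. Its preimages are indexed by the elements $g\in(\Z/s)^V$, and the preimage $g$ joins the pieces indexed by the cosets $g+\langle\epsilon_u\rangle$ and $g+\langle\epsilon_v\rangle$.
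The $s$ multiples of $\epsilon_u+\epsilon_v$ give pairwise disjoint edges.

So let $e_1,\ldots,e_s$ be disjoint edges, where $e_i$ joins $u_i$ and $v_i$, and put
\[
\Lambda=\left\{\,\sum_{v\in V} x_vf_v\in\Z^V\;\middle|\;x_{u_i}+x_{v_i}\equiv0\bmod q_i\ \text{ for }i=1,\ldots,s\,\right\}.
\]
Since the edges are disjoint, $\Lambda\cap(\Z f_{u_i}\oplus\Z f_{v_i})=L_{e_i}(q_i)$.
By Lemma~\ref{lem:H}, $N_H$ has at least $m$ gluing tori of index $q_i$. Then Lemma~\ref{lem:count} yields
\[
\mu_{q_i}(\rmH_1(N_H))\geq m-2|V|\cdot|B|\qquad\text{for }i=1,\ldots,s.
\]
Neither $V$ nor $B$ depends on $m$. For large $m$ the right-hand side is at least $s$, and then $A$ is a direct summand of $\rmH_1(N_H)$.
\end{proof}

\subsection{The normal core of $H$}

Let $N$ be of product type. Define the {\sl sign} of a gluing torus $T_e$ between $N_u$ and $N_v$ to be the sign of the intersection number $f_u\cdot f_v$, where $T_e$ is oriented as part of $\partial N_u$.
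Exchanging $u$ and $v$ reverses both the order of the factors and the orientation, so the sign is well defined. Reversing the fibre $f_v$ changes the signs of the tori adjacent to $N_v$.

Call a choice of orientations of the fibres {\sl coherent} if all signs are positive.
The product of the signs along the cycles of the dual graph defines a homomorphism $\pi_1(N)\to\{\pm1\}$. Every cover whose fundamental group lies in its kernel has a coherent choice.
As the dual graph is connected, a coherent choice is unique up to reversing all fibres at once.

\begin{prop}\label{prop:regular graph}
Let $M$ be a non-geometric graph manifold, let $M_0$ be a cover of $M$, and let $n,t\geq1$.
Then $M_0$ has a cover $M'$ of product type, regular over $M$, in which every gluing torus has index $n$ and every piece contains at least $t$ gluing tori.
\end{prop}

\begin{proof}
Being of product type and having a coherent choice are inherited by covers. So $M_0$ has a cover $N$ with both properties which is regular over $M$.
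Orient the fibres of $N$ coherently, and put
\[
\Lambda=\left\{\,\sum_{v\in V}x_vf_v\in\Z^V\;\middle|\;\sum_{v\in V}x_v\equiv0\bmod n\,\right\}.
\]
Construct $H$ as above, with $m\geq t$.
By Lemma~\ref{lem:H}--(iii), $H$ meets every conjugate of $\pi_1(T_e)$ in $\pi_1(N)$ exactly in the corresponding conjugate of $L_e(n)$.

A deck transformation of $N\to M$ preserves the orientation of $N$. Up to isotopy it permutes the pieces and preserves their fibrations, by the uniqueness of the JSJ decomposition and of the Seifert fibrations of the pieces.
Hence it preserves the coherent choice or reverses all fibres. In both cases it permutes the subgroups $L_e(n)$.
Therefore the property of $H$ stated above holds for all $\pi_1(M)$-conjugates of $H$, and so for their intersection.

Let $M'$ be the cover given by this intersection. All its gluing tori have index $n$. As $M'$ covers $N_H$, each of its pieces contains at least $m\geq t$ gluing tori.
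\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular} case {\rm(a)}]
Embed $A$ in $(\Z/n)^s$, and apply Proposition~\ref{prop:regular graph} with $t=2s+4$.
The dual graph $(V',E')$ of $M'$ satisfies $|E'|\geq(s+2)|V'|$.
By Lemma~\ref{lem:count}, $(\Z/n)^s$ is a direct summand of $\rmH_1(M')$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:intro}]
(i) It is enough to find, above any given cover $M_0$, a regular cover of $M$ which satisfies the inequality.
Take $M'$ as in Proposition~\ref{prop:regular graph}, with $n=2$ and $t=6$. Its dual graph $\Gamma$ has positive first Betti number.
For $j\geq1$, let $M'_j$ be the cover given by the kernel of $\pi_1(M')\to\rmH_1(\Gamma)/j\rmH_1(\Gamma)$.
It is regular over $M$, since deck transformations preserve the JSJ decomposition up to isotopy.

The dual graph of $M'_j$ is a covering graph of $\Gamma$, and all gluing tori of $M'_j$ have index $2$.
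By Lemma~\ref{lem:count}, $\mu_2(\rmH_1(M'_j))$ is at least the number of pieces of $M'_j$. This number is a fixed positive multiple of the degree of $M'_j\to M$. So the inequality holds for large $j$.

(ii) Let $M$ be of product type, with two pieces and one gluing torus, and such that both pieces meet $\partial M$.
Let $N$ be a regular cover of $M$. Then all gluing tori of $N$ have the same index $b$, and every piece meets $\partial N$.
So each relation $r_v$ in \eqref{eq:H1} merely eliminates a free generator, namely a circle on $\partial N$.
Hence $\Tor\rmH_1(N)\simeq\Tor P_0$, where $P_0\subseteq P$ is generated by the groups $\rmH_1(T_e)$, $e\in E$.

The map $\iota$ is injective on the subgroup $\Z^V$ of $P_0$, and $P_0/\Z^V\simeq(\Z/b)^E$.
Thus $\Tor P_0=\Ker(\iota\vert_{P_0})$, and this group is isomorphic to the kernel of the induced map
\[
(\Z/b)^E\longrightarrow \tfrac1b\Z^V/\Z^V\simeq(\Z/b)^V.
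\]
Both fibres are primitive in $\rmH_1(T_e)$. So the column of this map indexed by $e$ has a unit at each endpoint of $e$, and zeros elsewhere.
The columns indexed by a spanning tree therefore form $|V|-1$ elements of a basis of $(\Z/b)^V$.
Consequently $\Tor\rmH_1(N)$ is isomorphic to the kernel of a homomorphism from a free $\Z/b$-module to $\Z/b$. Such a kernel is the direct sum of a free $\Z/b$-module and one cyclic group, and so it has no direct summand $(\Z/2)^2\oplus(\Z/4)^2$.
\end{proof}


\section{Proof of Theorem~\ref{thm:regular} cases (b), (c) and (d)}

\subsection{An amalgam}

Let $\Sigma$ be a one-holed torus. Take two copies $W_1,W_2$ of $\Sigma\times S^1$, with fibres $f_1,f_2$, and let $c_1,c_2$ be the two copies of the circle $\partial\Sigma\times\{1\}$.
Glue $W_1$ to $W_2$ along their boundary tori so that, in the first homology group of the resulting torus $T$,
\begin{equation}\label{eq:gluing}
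c_1=-c_2=f_1-f_2.
\end{equation}
The result is a closed graph manifold $W$ of product type. It is the mapping torus of a Dehn twist along a separating curve on a surface of genus $2$.

\begin{prop}\label{prop:twist}
Let $m\geq2$, and put $q=m+1$. Then $W$ has a cover $W^{(m)}$ of degree $q^2$ such that:
\begin{itemize}
\item[(i)] the order of the monodromy group divides a power of $q$;
\item[(ii)] $(\Z/m)^{m-1}$ is a direct summand of $\rmH_1(W^{(m)})$.
\end{itemize}
\end{prop}

\begin{proof}
An epimorphism $\pi_1(\Sigma)\to\Z$ gives epimorphisms $\pi_1(W_1)\to\langle x\rangle$ and $\pi_1(W_2)\to\langle y\rangle$ onto infinite cyclic groups, both trivial on $\pi_1(T)$.
Together they map $\pi_1(W)$ onto the free group on $x,y$.
Let this free group act on $(\Z/q)^2$ by
\[
x(i,j)=(i+1,j),\qquad
y(i,j)=\begin{cases}(i,j+1)&\text{if }i\neq0,\\ (i,j)&\text{if }i=0.\end{cases}
\]
The action is transitive. Let $W^{(m)}$ be the corresponding cover.
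Both permutations have the form $(i,j)\mapsto(i+a,j+g(i))$, with $a\in\Z/q$ and $g\colon\Z/q\to\Z/q$ a function. The permutations of this form constitute a group of order $q^{q+1}$, and this proves (i).

The preimages of $T$ are indexed by $(\Z/q)^2$, and each maps homeomorphically onto $T$.
The pieces over $W_1$ and $W_2$ correspond to the orbits of $x$ and of $y$, and all fibres lift with degree one. Thus one has:
\begin{itemize}
\item for each $j$, a piece over $W_1$, with fibre $u_j$, bounded by the tori $(i,j)$, $i\in\Z/q$;
\item for each $i\neq0$, a piece over $W_2$, with fibre $v_i$, bounded by the tori $(i,j)$, $j\in\Z/q$;
\item for each $j$, a piece over $W_2$, with fibre $w_j$, bounded by the torus $(0,j)$.
\end{itemize}
The classes $f_1,f_2$ form a basis of $\rmH_1(T)$. So the group $P$ of $W^{(m)}$ is free abelian on the elements $u_j,v_i,w_j$.
By \eqref{eq:gluing}, the relations in \eqref{eq:H1} are
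\begin{equation}\label{eq:laplace}
qu_j=w_j+\sum_{i\neq0}v_i,\qquad qv_i=\sum_{j}u_j,\qquad w_j=u_j.
\end{equation}
The first and the third give $mu_j=\sum_{i\neq0}v_i$ for every $j$, and hence
\[
m(u_j-u_0)=0.
\]

Let $\epsilon_1,\ldots,\epsilon_{m-1}$ be a basis of $(\Z/m)^{m-1}$, and write $\Z/q=\{0,1,\ldots,m\}$.
By the last equality, $\epsilon_j\mapsto u_j-u_0$ defines a homomorphism $(\Z/m)^{m-1}\to\rmH_1(W^{(m)})$.
In the other direction, put $\epsilon_0=0$ and $\epsilon_m=-(\epsilon_1+\cdots+\epsilon_{m-1})$. The assignment
\[
u_j\longmapsto\epsilon_j,\qquad w_j\longmapsto\epsilon_j,\qquad v_i\longmapsto0
\]
respects \eqref{eq:laplace}. So it extends to $\rmH_1(W^{(m)})$, and gives a left inverse. This proves (ii).
\end{proof}

\begin{rem}
The matrix of \eqref{eq:laplace} is the Laplacian of the dual graph of $W^{(m)}$. Thus (ii) is a computation in the critical group of that graph, of a kind familiar from complete bipartite graphs (cf. \cite{lorenzini}). What matters below is that (i) and (ii) hold together.
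\end{rem}

\subsection{Virtual domination}

A manifold $M$ {\sl virtually dominates} a manifold $Z$ of the same dimension if some cover $X$ of $M$ admits a map $(X,\partial X)\to(Z,\partial Z)$ of non-zero degree.
We use the following three results.
\begin{itemize}
\item[(D1)] A closed 3-manifold of positive simplicial volume virtually dominates every closed 3-manifold (cf. \cite{sun:dom2}; the hyperbolic case is in \cite{sun:dom1}).
\item[(D2)] The compact core of a cusped hyperbolic 3-manifold of finite volume virtually dominates every 3-manifold with non-empty toroidal boundary (cf. \cite{sun:dom3}).
\item[(D3)] The fundamental group of an arithmetic hyperbolic manifold of simplest type virtually retracts onto each of its geometrically finite subgroups; in particular these subgroups are separable (cf. \cite{bhw}).
\end{itemize}

Let $W^\circ$ be obtained from $W$ by removing an open tubular neighbourhood of an unknot contained in a ball.
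For $M$ as in Theorem~\ref{thm:regular}, of dimension $d$, put
\[
Z=\begin{cases}W&\text{in case (b)},\\ W^\circ&\text{in case (c)},\\ W\times(S^1)^{d-3}&\text{in case (d)}.\end{cases}
\]

\begin{lem}\label{lem:dom}
In cases {\rm(b)}, {\rm(c)} and {\rm(d)}, $M$ virtually dominates $Z$.
\end{lem}

\begin{proof}
Cases (b) and (c) follow from (D1) and (D2).
For (d) we use the retractions of \cite{bhw} and induction on $d$, starting from $d=3$, where (D1) applies.

Restrict the quadratic form which defines $M$ to a rational hyperplane of signature $(d-1,1)$. This gives an immersed closed totally geodesic hypersurface of $M$, which is again arithmetic of simplest type.
By induction, it has an oriented cover $Y$ with a map of non-zero degree to $W\times(S^1)^{d-4}$.
By (D3), there is a cover $X$ of $M$ in which $Y$ embeds, and such that $\pi_1(X)$ retracts onto $\pi_1(Y)$.
As $Y$ is aspherical, there is a map $\rho\colon X\to Y$ whose restriction to $Y$ is homotopic to the identity.

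Let $\sigma\colon X\to S^1$ represent the class Poincar\'e dual to $Y$. The degree of $(\rho,\sigma)\colon X\to Y\times S^1$ equals, up to sign, the degree of $\rho\vert_Y$, which is $1$. The claim follows by composition.
\end{proof}

Let $Z^{(m)}$ be the cover of $Z$, of degree $q^2$, induced by $W^{(m)}\to W$.
In case (c) it is the exterior of an unlink contained in disjoint balls of $W^{(m)}$, so $\rmH_1(Z^{(m)})$ is the direct sum of $\rmH_1(W^{(m)})$ and a free abelian group.
In case (d) it is $W^{(m)}\times(S^1)^{d-3}$.
By Proposition~\ref{prop:twist} and the K\"unneth formula, in all three cases
\begin{equation}\label{eq:Zm}
(\Z/m)^{m-1}\text{ embeds in }\rmH_k(Z^{(m)})\qquad\text{for }1\leq k\leq d-2.
\end{equation}

\subsection{The regular cover}

\begin{proof}[Proof of Theorem~\ref{thm:regular} cases {\rm(b)}, {\rm(c)} and {\rm(d)}]
By Lemma~\ref{lem:dom}, there is a cover $X$ of $M_0$, regular over $M$, with a map $(X,\partial X)\to(Z,\partial Z)$ of some degree $D\neq0$.
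We may choose the orientation of $Z$ so that $D>0$. Neither $X$ nor $D$ depends on $A$.

Choose a multiple $m$ of $D\cdot|A|$, with $m\geq2$, so large that $A$ is generated by $m-1$ elements. Put $q=m+1$.
Let $X^{(m)}\to X$ be the pull-back of $Z^{(m)}\to Z$, and let $\varphi\colon X^{(m)}\to Z^{(m)}$ be the induced map.

We claim that $X^{(m)}$ is connected and that $\varphi$ has degree $D$.
Suppose that a component of $X^{(m)}$ has $s$ sheets over $X$ and maps to $Z^{(m)}$ with degree $\delta$. Then $\delta q^2=sD$.
Since $q$ is prime to $D$, it follows that $q^2$ divides $s$. Hence $s=q^2$ and $\delta=D$.

Let $M'$ be the cover of $M$ given by the normal core of $\pi_1(X^{(m)})$ in $\pi_1(M)$. It covers $M_0$.
The monodromy group of $X^{(m)}\to X$ is a subgroup of that of $W^{(m)}\to W$, so its order is prime to $m$ by Proposition~\ref{prop:twist}--(i).
By Fact~\ref{fact:core}, the cover $\pi\colon M'\to X^{(m)}$ has degree prime to $m$.

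Now fix $k$ with $1\leq k\leq d-2$, and let $C\simeq(\Z/m)^{m-1}$ be a subgroup of $\rmH_k(Z^{(m)})$, as in \eqref{eq:Zm}.
By Fact~\ref{fact:transfer}, the finite subgroup $(\varphi\circ\pi)^!(C)$ of $\rmH_k(M')$ is mapped by $(\varphi\circ\pi)_*$ onto
\[
D\cdot\deg(\pi)\cdot C=D\cdot C\simeq\bigl(\Z/(m/D)\bigr)^{m-1}.
\]
By the choice of $m$, this group maps onto $A$.
Every quotient of a finite abelian group is isomorphic to one of its subgroups, and therefore $A$ embeds in $\rmH_k(M')$.
\end{proof}

\begin{rem}
Let $\ell$ be any prime which does not divide $D\cdot|A|$. One may take $q$ to be a power of $\ell$, and then $M'\to X$ is a regular cover whose group is an $\ell$-group.
So, for $\ell\nmid D$, every finite abelian group of order prime to $\ell$ already occurs in the $\ell$-group covers of the single manifold $X$.
\end{rem}


\section{The classification and 1-cyclotomicity}

\subsection{Seifert fibred and Sol manifolds}

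\begin{proof}[Proof of Corollary~\ref{cor:class}]
Let $M$ be irreducible, with empty or toroidal boundary.
If $M$ is not a graph manifold, then it has prescribable virtual torsion by \cite[Thm.~1.1]{cg}. If it is a non-geometric graph manifold, then Theorem~\ref{thm:graph} applies.

Suppose that $M$ is Seifert fibred, and let $p$ be an odd prime which divides none of the multiplicities of the exceptional fibres.
A cover $M'$ is Seifert fibred, again with multiplicities prime to $p$.
The quotient of $\rmH_1(M')$ by the class of a regular fibre is the abelianization of the base orbifold group, and this has no $p$-torsion.
So the $p$-torsion of $\rmH_1(M')$ is cyclic, and $(\Z/p)^2$ does not embed in $\rmH_1(M')$.

If $M$ is a Sol manifold, then $\pi_1(M)$ is virtually polycyclic. Hence there is an integer $s$ such that all its subgroups are generated by $s$ elements, and $(\Z/2)^{s+1}$ embeds in no $\rmH_1(M')$.
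\end{proof}

The last two paragraphs exclude subgroups, and not only direct summands. A closed irreducible 3-manifold which is not a graph manifold has positive simplicial volume. So, by Theorem~\ref{thm:regular}, for a \emph{closed} irreducible 3-manifold the two conditions of Corollary~\ref{cor:class} are also equivalent to a third: every finite abelian group embeds in the first homology group of some regular cover.

\subsection{Orientations}\label{ssec:cyc}

A {\sl $p$-orientation} of a profinite group $G$ is a continuous homomorphism $\theta\colon G\to\Z_p^\times$. Let $\Z_p(\theta)$ be the corresponding $G$-module.
The orientation is {\sl 1-cyclotomic} if the map
\begin{equation}\label{eq:cyc}
\rmH^1(U,\Z_p(\theta)/p^n)\longrightarrow\rmH^1(U,\Z_p(\theta)/p)
\end{equation}
is onto for every open subgroup $U$ of $G$ and every $n\geq1$.
By Kummer theory, the absolute Galois group of a field of characteristic different from $p$ has such an orientation, given by the cyclotomic character (cf. \cite{qw}).

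\begin{proof}[Proof of Corollary~\ref{cor:galois}]
Let $G$ be the profinite completion of $\pi_1(M)$, and let $\theta$ be a $p$-orientation of $G$.
The kernel of $\theta$ modulo $p^2$ corresponds to a cover of $M$, which is again irreducible and neither Seifert fibred nor a Sol manifold.
By Corollary~\ref{cor:class}, this kernel has an open subgroup $U$ such that $\Z/p$ is a direct summand of $U^{\mathrm{ab}}$.
The projection $U\to\Z/p$ does not lift to a homomorphism $U\to\Z/p^2$, since it is non-trivial on an element of order $p$ of $U^{\mathrm{ab}}$.
As $U$ acts trivially on $\Z_p(\theta)/p^2$, the map \eqref{eq:cyc} is not onto for $n=2$.
\end{proof}

In cases (b)--(d) of Theorem~\ref{thm:regular} we do not control the degree $D$, and so the proof gives subgroups and not direct summands.
The example in Proposition~\ref{prop:intro}--(ii) has non-empty boundary. We do not know the answer to the following.

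\begin{question}
Let $M$ be a closed irreducible 3-manifold which is neither Seifert fibred nor a Sol manifold. Is every finite abelian group a direct summand of the first homology group of some regular cover of $M$?
\end{question}


\end{document}
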